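\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\kk{\Bbbk}
\newcommand\del{\partial}
\newcommand\minus{\smallsetminus}
\newcommand\eps{\varepsilon}
\newcommand\dirlim{\varinjlim}
\newcommand\invlim{\varprojlim}
\renewcommand\phi{\varphi}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\soc{soc}
\DeclareMathOperator\Top{top}

\begin{document}

\title{Socles over real exponents, one ray at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller proved that socles detect injectivity of homomorphisms out of
downset-finite multigraded modules over real-exponent polynomial rings
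and, more generally, over monoid algebras of real polyhedral cones.
That theorem is given a one-page proof, which pushes a single element
along the generators of the cone and applies to all multigraded
modules.  Miller's real-exponent Nakayama lemma follows, with its
upset-finite hypothesis relaxed to finite dimension in each degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{s:intro}

\subsection*{Overview}

Over a noetherian ring, each nonzero element of a module has a
multiple whose annihilator is prime.  That is why injectivity of a
homomorphism can be tested on socles.  Monomials with real exponents
break this argument, since an element can stay alive all the way up to
a degree where it vanishes.  Miller \cite{essential} repaired it for
multigraded modules by defining socles inside certain direct limits,
called upper closures.  His central theorem
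\cite[Theorem~6.7]{essential}, which first appeared for finitely
encoded modules in \cite[Theorem~7.7]{data}, says that these socles
detect injectivity when the source is \emph{downset-finite}: a
submodule of a finite direct sum of indicator modules of downsets.
Its dual \cite[Theorem~12.3]{essential} is Nakayama's lemma for real
exponents.  (Numbers in \cite{essential} refer to the arXiv version
dated 5 July 2025.)

The proof in \cite{essential} is geometric.  It describes the tangent
cones of a downset, computes upper closures of downset modules from
them, and locates cogenerators in two rounds: for closed downsets by
minimizing an invariant called the upshape, and then for all downsets
by minimizing another, called the shape.  Finally it assembles a
cogenerator of the given module from cogenerators of the summands of a
downset hull, using a comparison between global and local socles.
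Later work of Harsu and Hyry \cite{scott} studies different socles and
tops, over continuous posets; no other proof of Miller's theorem seems
to have appeared.

The proof here works directly from the definition of socle.  It has no
use for tangent cones, shapes, upshapes, local socles, or hulls.  Its
only inputs are three standard facts about polyhedral cones, listed in
Section~\ref{b:cones}, and elementary properties of direct limits.
Definitions are taken from \cite{essential}, but no results are.

\subsection*{Main results}

The three assertions of \cite[Theorem~6.7]{essential} are proved for
arbitrary modules over any real polyhedral group:
\begin{itemize}
\item
every nonzero homogeneous element divides a cogenerator
(Theorem~\ref{t:divides}), and
\item
a homomorphism is injective if and only if it is injective on the
socle along every face (Theorem~\ref{t:injection}).
\end{itemize}
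A short duality argument then gives
\begin{itemize}
\item
Nakayama's lemma, for any target of finite dimension in each degree
(Theorem~\ref{t:nakayama}).
\end{itemize}
Example~\ref{e:power-series} shows that this last hypothesis cannot
simply be deleted.  The theories of density and minimal decomposition
that \cite{essential} builds on these theorems are not revisited.

\subsection{Finding a cogenerator}\label{b:finding}\mbox{}

\medskip
\noindent
A socle monomial in an artinian quotient of an ordinary polynomial
ring by a monomial ideal is easy to find: multiply by the first
variable for as long as the result is nonzero, then by the second, and
so on.  Two things go wrong when this recipe is tried on an arbitrary
module with real exponents.

\begin{example}\label{e:hyperbola}
Let $M$ be the quotient of~$\kk[\RR^2_+]$ whose nonzero monomials
$x^q$ are those with $q_1q_2 \leq 1$.  The element $1$ can be pushed
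forever along either axis, but not along the diagonal.  Following an
axis leads nowhere useful, as each monomial on one axis survives a
small push parallel to the other.
\end{example}

\begin{example}\label{e:square}
Let $M$ be the quotient of~$\kk[\RR^2_+]$ whose nonzero monomials have
exponents in $[0,1] \times [0,1)$.  Now there is no last nonzero
multiple in the vertical direction.  The cogenerator ought to sit at
the absent corner $(1,1)$, which can be approached within~$M$ along
the right edge but not along the top edge.
\end{example}

A cogenerator has three attributes: a face~$\tau$ along which it lives
forever, a degree~$a$, and a face~$\sigma$, its nadir, along which $a$
is approached.  The proof selects them in that order.
\begin{enumerate}
\item
Pass to a multiple that can be killed along as many generators of the
cone as possible.  The other generators span~$\tau$.  This disposes of
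Example~\ref{e:hyperbola}.
\item
Close up the set of degrees where this multiple survives,
\emph{radially from its own degree}, and run the artinian recipe in
the closure to find~$a$.  This disposes of Example~\ref{e:square}.
\item
The segment leading to~$a$ is already a direction of approach along
which the element survives.  Shrink its face as far as possible to
get~$\sigma$.
\end{enumerate}
The radial closure is what replaces the geometry of staircases: a
point lies in it precisely because one explicit direction of approach
works, so the set of all such directions never has to be analyzed.

\subsection{Sources of the ideas}\label{b:sources}\mbox{}

\medskip
\noindent
Step~1 adapts the classical proof that maximal annihilators are prime
\cite[Proposition~3.4]{eisenbud}.  What it produces is a coprimary
element in the sense of \cite{primary}, and it plays the role of
upshape minimization in \cite[Lemma~6.4]{essential}.  The choice of a
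minimal face in Step~3 is also the last move in the proof of
\cite[Theorem~6.5]{essential}.  For the orthant, the radial closure in
Step~2 reflects the approximation relation of domain theory
on~$\RR^n_+$, recalled in \cite[\S2]{scott}.  Attending only to the
multiples of one element is how Miller treats the discrete case
\cite[Theorem~10.1]{essential}.  Indeed, since a module with one
homogeneous generator is downset-finite, the removal of that
hypothesis could also be deduced after the fact from his theorem; the
contribution here is the proof.  Deriving Nakayama's lemma by Matlis
duality follows \cite{essential}.

\section{Socles over real polyhedral groups}\label{s:socles}

This section restates the necessary definitions from
\cite[\S2--\S4]{essential} in terms of elements.  Fix a field~$\kk$
throughout.

\subsection{Cones, faces, and modules}\label{b:cones}

\begin{defn}\label{d:group}
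A \emph{real polyhedral group} is a real vector space~$Q$ of finite
dimension with a pointed cone~$Q_+$ that spans~$Q$ and is cut out by
finitely many weak linear inequalities.  Write $a \preceq b$ if $b - a
\in Q_+$.  A \emph{downset} of a poset is a subset closed under going
down.  A \emph{face} is a submonoid of~$Q_+$ that is a downset
of~$Q_+$.  A \emph{module} is a $Q$-graded module~$M$ over the monoid
algebra~$\kk[Q_+]$, so each $q \in Q_+$ gives maps $x^q : M_a \to
M_{a+q}$.
\end{defn}

Faces in this sense are the usual nonempty faces of the convex
cone~$Q_+$.  Write $\sigma^\circ$ for the relative interior of a
face~$\sigma$.  The first two facts below are standard \cite[\S18,
\S19]{rockafellar}, and the third is immediate from the definition of
relative interior.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P:rays}
$Q_+ = \RR_+r_1 + \dots + \RR_+r_m$ for finitely many vectors
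$r_1,\dots,r_m$.
\item\label{P:faces}
There are finitely many faces, and their relative interiors
partition~$Q_+$.
\item\label{P:interior}
If $u \in \sigma$ and $v \in \sigma^\circ$, then $\eps u \preceq v$
for all sufficiently small $\eps > 0$.
\end{enumerate}

\subsection{Upper closures}\label{b:upper}\mbox{}

\medskip
\noindent
For $a \in Q$ and a face~$\sigma$, set $D_a^\sigma = a - \sigma^\circ
- Q_+$.  Limits over this downset can be computed along a single
segment.

\begin{lemma}\label{l:segment}
For any $u \in \sigma^\circ$, the chain $\{a - \eps u \mid \eps > 0\}$
is cofinal in~$D_a^\sigma$.  If $a \preceq a'$ and $\sigma \supseteq
\sigma'$, then $D_a^\sigma \subseteq D_{a'}^{\sigma'}$.
\end{lemma}
\begin{proof}
If $v \in \sigma^\circ$ and $u \in \sigma$, then $a - v \preceq a -
\eps u$ for small $\eps > 0$ by~\ref{P:interior}.  Take $u \in
\sigma^\circ$ for the first claim and $u \in (\sigma')^\circ$ for the
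second.
\end{proof}

\begin{defn}\label{d:upper}
The \emph{upper closure} $\delta^\sigma M$ of a module~$M$ has graded
pieces
$$
  (\delta^\sigma M)_a
  = \dirlim_{b \in a - \sigma^\circ} M_b
  = \dirlim_{b \in D_a^\sigma} M_b.
$$
The inclusions in Lemma~\ref{l:segment} make $\delta^\sigma M$ a
module and induce homomorphisms $\delta^\sigma M \to
\delta^{\sigma'}M$ for $\sigma \supseteq \sigma'$, here called
\emph{face maps}.  If $z \in M_b$ and $b \in D_a^\sigma$, write
$[z]_a^\sigma$ for the image of~$z$ in $(\delta^\sigma M)_a$, and say
that $z$ \emph{divides}~$[z]_a^\sigma$.
\end{defn}

By construction, $x^q[z]_a^\sigma = [z]_{a+q}^\sigma$, and face maps
send $[z]_a^\sigma$ to~$[z]_a^{\sigma'}$.  By Lemma~\ref{l:segment},
for any one choice of $u \in \sigma^\circ$,
\begin{equation}\label{eq:test}
  [z]_a^\sigma \neq 0
  \quad\Longleftrightarrow\quad
  x^{a - \eps u - b} z \neq 0
  \text{ for all sufficiently small } \eps > 0.
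\end{equation}

\subsection{Socles and cogenerators}\label{b:cogenerators}

\begin{defn}\label{d:socle}
For faces $\sigma \supseteq \tau$, let $H_\tau^\sigma M \subseteq
\delta^\sigma M$ be the submodule of all $s$ such that
\begin{enumerate}[label=(C\arabic*)]
\item\label{C:killed}
$x^q s = 0$ for all $q \in Q_+ \minus \tau$, and
\item\label{C:nadir}
$s$ maps to~$0$ in $\delta^{\sigma'}M$ for all faces $\sigma'$ with
$\tau \subseteq \sigma' \subsetneq \sigma$.
\end{enumerate}
The \emph{socle} of~$M$ along~$\tau$ is
$$
  \soc_\tau M
  = \bigoplus_{\sigma \supseteq \tau}\
    \bigoplus_{A \in Q/\RR\tau}\
    \dirlim_{a \in A}\, (H_\tau^\sigma M)_a.
$$
A \emph{cogenerator} along~$\tau$ with \emph{nadir}~$\sigma$ is a
homogeneous $s \in H_\tau^\sigma M$ whose class in $\soc_\tau M$ is
nonzero.  As $a + \tau$ is cofinal in $a + \RR\tau$, the class is
nonzero exactly when
\begin{enumerate}[label=(C\arabic*),start=3]
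\item\label{C:alive}
$x^t s \neq 0$ for all $t \in \tau$.
\end{enumerate}
\end{defn}

\begin{remark}\label{r:same-socle}
These are the global socle and global cogenerators of
\cite[\S4.4]{essential}, where the socle is written
$\underline{\Hom}_{Q\times\nabla\tau}(\kk[\tau],\delta_\tau M)/\tau$
with $\delta_\tau M = \bigoplus_{\sigma\supseteq\tau}\delta^\sigma M$.
The piece of this $\underline{\Hom}$ in degree $(a,\sigma)$ consists
of the maps from a cyclic module whose generator has that degree and
whose relations are \ref{C:killed} and~\ref{C:nadir}.  It is therefore
$(H_\tau^\sigma M)_a$.  The operation $/\tau$ sets $x^t = 1$ for $t
\in \tau$, which forms the direct limit over each coset of~$\RR\tau$.
\end{remark}

\section{Essentiality of socles}\label{s:essential}

All of the work lies in the first theorem of this section, whose proof
follows the three steps of Section~\ref{b:finding}.  The injectivity
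criterion is a formal consequence.

\begin{thm}\label{t:divides}
In any module~$M$ over a real polyhedral group, every nonzero
homogeneous element~$z$ divides a cogenerator of~$M$.
\end{thm}

\begin{proof}
Fix $r_1,\dots,r_m$ as in~\ref{P:rays}.

\medskip\noindent
\emph{Step 1: the face.}
Call $r_i$ \emph{lethal} to a homogeneous element~$y$ if $x^{\lambda
r_i}y = 0$ for some $\lambda > 0$.  It is then lethal to every
multiple $x^q y$ as well.  Among the nonzero multiples $x^q z$, choose
one, $y$, with the greatest number of lethal~$r_i$, and renumber so
that these are $r_1,\dots,r_k$.  Whatever $y$ divides, $z$ divides
too.  Shift the grading so that $y$ has degree~$0$, and set
$$
  I = \{q \in Q_+ \mid x^q y \neq 0\}
  \qquad\text{and}\qquad
  \tau = \RR_+r_{k+1} + \dots + \RR_+r_m.
$$
Then $I$ is a downset of~$Q_+$ containing~$0$.  By maximality, none of
$r_{k+1},\dots,r_m$ is lethal to any nonzero multiple $x^q y$, so
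\begin{equation}\label{eq:inside}
  I + \tau = I.
\end{equation}
Writing $q$ as a nonnegative combination of $r_1,\dots,r_m$ shows that
\begin{equation}\label{eq:outside}
  q \in Q_+ \minus \tau
  \quad\Longrightarrow\quad
  q \succeq \eps r_i \text{ for some } i \leq k
  \text{ and some } \eps > 0.
\end{equation}
Together these give $\tau = \{q \in Q_+ \mid \RR_+q \subseteq I\}$,
which is a downset of~$Q_+$.  Hence $\tau$ is a face.

\medskip\noindent
\emph{Step 2: the degree.}
Consider the radial closure
$$
  J = \{q \in Q_+ \mid \theta q \in I
        \text{ whenever } 0 \leq \theta < 1\},
$$
a downset of~$Q_+$ containing~$I$.  For $c \in J$ and $i \leq k$, the
interval $\{\lambda \geq 0 \mid c + \lambda r_i \in J\}$ is bounded,
because $r_i$ is lethal to~$y$.  It contains its supremum~$\mu$,
because for $0 \leq \theta < 1$ the point $c + \sqrt\theta\,\mu r_i$
lies in~$J$, and so
$$
  \theta(c + \mu r_i)
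  \ \preceq\
  \sqrt\theta\,\bigl(c + \sqrt\theta\,\mu r_i\bigr)
  \ \in\ I.
$$
It is therefore possible to start at a point of $\tau^\circ \subseteq
I$ and move as far as $J$ allows along~$r_1$, then along~$r_2$, and so
on through~$r_k$.  Let $a \in J$ be the endpoint.  Since $J$ is a
downset, a direction that is blocked remains blocked after later
moves: $a + \eps r_i \notin J$ for all $i \leq k$ and $\eps > 0$.
By~\eqref{eq:outside},
\begin{equation}\label{eq:maximal}
  a + q \notin J \quad\text{for all } q \in Q_+ \minus \tau.
\end{equation}

\medskip\noindent
\emph{Step 3: the nadir.}
Let $\xi$ be the face with $a \in \xi^\circ$.  It contains~$\tau$
by~\ref{P:interior}, because $a$ lies above a point of~$\tau^\circ$.
As $0 = a - a \in D_a^\xi$, the element $[y]_{a+q}^\sigma$ is defined
for all $q \in Q_+$ and all faces $\sigma \subseteq \xi$.  Taking $u =
a$ in~\eqref{eq:test} gives
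$$
  [y]_{a+q}^\xi \neq 0
  \quad\Longleftrightarrow\quad
  \theta a + q \in I \text{ whenever } 0 \leq \theta < 1.
$$
The right side holds for $q = 0$, since $a \in J$.  It fails for $q
\in Q_+ \minus \tau$, since it implies $a + q \in J$, contrary
to~\eqref{eq:maximal}.  Thus $[y]_a^\xi$ is nonzero and
satisfies~\ref{C:killed}.

Choose a face~$\sigma$ minimal subject to $\tau \subseteq \sigma
\subseteq \xi$ and $[y]_a^\sigma \neq 0$, and set $s = [y]_a^\sigma$.
Then $s$ satisfies \ref{C:killed} because it is the image
of~$[y]_a^\xi$ under a face map, and \ref{C:nadir} by minimality.
For~\ref{C:alive}, fix $u \in \sigma^\circ$ and $t \in \tau$.  For
small $\eps > 0$, the point $a - \eps u$ lies in~$I$
by~\eqref{eq:test}, and hence so does $a + t - \eps u$
by~\eqref{eq:inside}.  Thus $x^t s \neq 0$, again by~\eqref{eq:test}.
So $s$ is a cogenerator divisible by~$y$.
\end{proof}

\begin{thm}[Essentiality of socles]\label{t:injection}
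A homomorphism $\phi : M \to N$ of arbitrary modules over a real
polyhedral group is injective if and only if\/ $\soc_\tau\phi :
\soc_\tau M \to \soc_\tau N$ is injective for every face~$\tau$.
\end{thm}

\begin{proof}
Direct limits over directed sets preserve injections.  So if $\phi$ is
injective, then so are $\delta^\sigma\phi$, its restriction
$H_\tau^\sigma M \to H_\tau^\sigma N$, and $\soc_\tau\phi$.  If $\phi$
is not injective, then it kills a nonzero homogeneous element~$z$.  By
Theorem~\ref{t:divides}, some $[z]_a^\sigma$ is a cogenerator along
some face~$\tau$.  Its class in $\soc_\tau M$ is nonzero, and
$\soc_\tau\phi$ sends it to the class of $[\phi(z)]_a^\sigma = 0$.
\end{proof}

\begin{example}\label{e:run}
Run the proof of Theorem~\ref{t:divides} on $z = 1$, with $r_1$ and
$r_2$ the standard basis of~$\RR^2$.
\begin{enumerate}
\item
In Example~\ref{e:hyperbola} neither $r_i$ is lethal to~$z$.  Step~1
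moves to a monomial whose exponent lies in the open quadrant, where
both are lethal, so $\tau = \{0\}$.  Step~2 then slides it
horizontally to the hyperbola, where it is a cogenerator with
nadir~$\{0\}$.
\item
In Example~\ref{e:square} take $y = z$, so $\tau = \{0\}$ and $J =
[0,1]^2$.  Step~2 ends at $a = (1,1)$.  The diagonal approach gives
$\xi = \RR^2_+$, which Step~3 shrinks to the vertical axis.
\end{enumerate}
\end{example}

\section{Essentiality of tops}\label{s:tops}

Tops are obtained by reversing the arrows in Section~\ref{s:socles}.
Since Theorem~\ref{t:divides} asks nothing of the module, it can be
applied to any Matlis dual, and Nakayama's lemma results from a single
pairing.

\subsection{Lower closures and tops}\label{b:lower}

\begin{defn}\label{d:lower}
For a face~$\xi$, the \emph{lower closure} $\del^\xi M$ has graded
pieces
$$
  (\del^\xi M)_b
  = \invlim_{c \in b + \xi^\circ} M_c
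  = \invlim_{c \in -D_{-b}^\xi} M_c.
$$
Lemma~\ref{l:segment} makes it a module and gives face maps $\del^\eta
M \to \del^\xi M$ for $\eta \subseteq \xi$.  A~module is
\emph{$Q$-finite} if it has finite dimension in each degree, and
\emph{infinitesimally $Q$-finite} if all of its lower closures,
including $\del^{\{0\}}M = M$, are $Q$-finite.
\end{defn}

\begin{defn}\label{d:top}
For faces $\xi \supseteq \rho$, let $T_\rho^\xi M$ be the quotient of
$\del^\xi M$ by the sum of the submodules $x^q\del^\xi M$ for $q \in
Q_+ \minus \rho$ and the images of $\del^\eta M$ for $\rho \subseteq
\eta \subsetneq \xi$.  The \emph{top} of~$M$ along~$\rho$ is
$$
  \Top_\rho M
  = \bigoplus_{\xi \supseteq \rho}\
    \bigoplus_{B \in Q/\RR\rho}\
    \invlim_{b \in B}\, (T_\rho^\xi M)_b.
$$
\end{defn}

\begin{remark}\label{r:same-top}
In \cite[\S11.4]{essential} the top is written $(\kk[\rho]
\otimes_{Q\times\Delta\rho} \del_\rho M)^\rho/\rho$.  The tensor
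product is $\bigoplus_\xi T_\rho^\xi M$, the functor $(-)^\rho$ takes
the inverse limit along~$-\rho$ in each degree, and $/\rho$ keeps one
copy of this limit per coset of~$\RR\rho$.
\end{remark}

The \emph{Matlis dual} of a module~$L$ has $(L^\vee)_{-c} =
\Hom_\kk(L_c,\kk)$.  Evaluating functionals on compatible families
gives pairings
\begin{equation}\label{eq:pairing}
  \langle -,- \rangle :
  (\delta^\xi L^\vee)_{-b} \times (\del^\xi L)_b \to \kk.
\end{equation}
Multiplication by~$x^q$, the face maps, and the maps induced by
homomorphisms on one side are adjoint to their counterparts on the
other.  The dual of a direct limit is the inverse limit of the duals,
so if $L$ is $Q$-finite then \eqref{eq:pairing} identifies $(\del^\xi
L)_b$ with the full dual space of $(\delta^\xi L^\vee)_{-b}$.

\subsection{Nakayama's lemma}\label{b:nakayama}\mbox{}

\medskip
\noindent
The next theorem contains \cite[Theorem~12.3]{essential}.  The second
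part is stated there for quotients of finite direct sums of indicator
modules of upsets, and all such quotients are $Q$-finite.

\begin{thm}[Essentiality of tops]\label{t:nakayama}
Let $\phi : N \to M$ be a homomorphism of modules over a real
polyhedral group~$Q$.
\begin{enumerate}
\item\label{i:onto-top}
If $\phi$ is surjective and $M$ and $N$ are infinitesimally
$Q$-finite, then $\Top_\rho\phi$ is surjective for every face~$\rho$.
\item\label{i:top-onto}
If\/ $\Top_\rho\phi$ is surjective for every face~$\rho$ and $M$ is
$Q$-finite, then $\phi$ is surjective.
\end{enumerate}
\end{thm}

\begin{proof}
A surjection between directed inverse systems of finite-dimensional
vector spaces is dual to an injection of direct systems, so it remains
surjective in the limit.  For part~\ref{i:onto-top}, apply this once
to see that $\del^\xi\phi$ is surjective.  Then $T_\rho^\xi N \to
T_\rho^\xi M$ is a surjection of $Q$-finite modules, and a second
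application shows that $\Top_\rho\phi$ is surjective.

For part~\ref{i:top-onto}, suppose $\phi$ is not surjective.  Choose a
nonzero homogeneous $f \in M^\vee$ with $\phi^\vee(f) = 0$.  By
Theorem~\ref{t:divides}, $f$ divides a cogenerator $s \in (\delta^\xi
M^\vee)_{-b}$ along some face~$\rho$.  By \ref{C:killed}
and~\ref{C:nadir}, the functional $\langle s,- \rangle$ on $(\del^\xi
M)_b$ descends to $(T_\rho^\xi M)_b$.  Composing with the projection
$\Top_\rho M \to (T_\rho^\xi M)_b$ gives a functional~$\ell$ on
$\Top_\rho M$.  It vanishes on the image of $\Top_\rho\phi$, because
$\delta^\xi(\phi^\vee)$ sends $s$ to $[\phi^\vee(f)]_{-b}^\xi = 0$.

It remains to see that $\ell \neq 0$.  Set $B = b + \RR\rho$.
By~\ref{C:alive}, $s$ has nonzero image in $V = \dirlim_{c \in
B}(\delta^\xi M^\vee)_{-c}$.  As $M$ is $Q$-finite, the dual space
of~$V$ is $\invlim_{c \in B}(\del^\xi M)_c$.  Hence this inverse limit
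contains a family $w = (w_c)_{c \in B}$ with $\langle s,w_b \rangle
\neq 0$, and $\ell$ takes this nonzero value on the image of~$w$ in
$\Top_\rho M$.  So $\Top_\rho\phi$ is not surjective.
\end{proof}

\begin{example}\label{e:power-series}
Unlike Theorem~\ref{t:injection}, part~\ref{i:top-onto} of
Theorem~\ref{t:nakayama} is false for arbitrary modules.  Over $Q =
\RR$, set $n(b) = \max\{0,\lceil -b \rceil\}$ and
$$
  N_b = t^{n(b)}\kk[t] \ \subsetneq\ M_b = t^{n(b)}\kk[[t]],
$$
with inclusions as structure maps.  Since $n$ is constant on a small
interval $[b,b+\eps)$ for each~$b$, the face map
$\del^{\{0\}} \to \del^{\RR_+}$ is an isomorphism for both modules.
Both tops along~$\RR_+$ vanish, because $\bigcap_n t^n\kk[[t]] = 0$.
Both tops along~$\{0\}$ have a basis consisting of the classes
of~$t^n$ in degree~$-n$, for integers $n \geq 0$.  Thus the proper
inclusion $N \subset M$ induces isomorphisms on all tops.
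\end{example}

\end{document}
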